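\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^{n}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exterior Navier-Stokes flows for unbounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 76D03}
\keywords{Navier-Stokes equations, exterior problem, growth at infinity}

\begin{abstract}
We characterize the moduli of growth for which the Navier-Stokes equations with the no-slip condition are locally solvable in an exterior $C^{1,\alpha}$-domain of $\R$, $n\geq2$. The largest one is $|x|/\log|x|$. The solutions are unique once the flow at infinity is fixed, and they are global when $n=2$.
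\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R$, $n\geq2$, be an exterior domain and let $K=\R\setminus\Omega$ be the obstacle. We study the problem
\begin{equation}\label{NS}
\begin{aligned}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \D u&=0&&\text{in }\Omega\times(0,T),\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
u&=u_0&&\text{on }\Omega\times\{t=0\}.
\end{aligned}
\end{equation}
Abe \cite{A} solved \eqref{NS} locally in time for every bounded solenoidal $u_0$, assuming that $\partial\Omega$ is of class $C^3$. Our aim is to remove the boundedness of $u_0$ and to determine how fast the data may grow.

Throughout, $\Omega$ is connected, $\partial\Omega$ is of class $C^{1,\alpha}$ for some $\alpha\in(0,1)$, and $\emptyset\neq K\subset B_1$, where $B_R=\{|x|<R\}$. Velocity fields on $\Omega$ are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\R)$. \emph{Solenoidal} means divergence-free in $\mathcal D'(\R)$. We write $\jx=1+|x|$.

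A \emph{modulus} is a continuous, concave, non-decreasing function $h:[0,\infty)\to[1,\infty)$ with $h(0)=1$. Note that $h(r)/r$ is non-increasing. We put
\[
[f]_h=\sup_{y\in\R}\frac{\|f(\cdot+y)-f\|_\infty}{h(|y|)},\qquad \|f\|_{h,t}=[f]_h+t^{1/2}\|\nabla f\|_\infty ,
\]
and denote by $L^h_\sigma(\Omega)$ the space of solenoidal fields $f$ which vanish on $K$ and satisfy $[f]_h<\infty$. These fields need not be continuous, and they may grow like $h(|x|)$. For $h\equiv1$ we recover $L^\infty_\sigma(\Omega)$. We call $h$ \emph{admissible} if there is a constant $C$ such that
\begin{equation}\label{adm}
\int_R^\infty\frac{h(r)^2}{r^3}\dd r\leq C\,\frac{h(R)}{R}\qquad\text{for all }R\geq1 .
\end{equation}

A \emph{weak solution} of \eqref{NS} is a solenoidal field $u$, locally bounded in $\R\times[0,T]$ and vanishing on $K$, such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\big(u\cdot(\partial_t\varphi+\Delta\varphi)+u\otimes u:\nabla\varphi\big)\dd x\dd t=-\int_\Omega u_0\cdot\varphi(\cdot,0)\dd x
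\end{equation}
for all solenoidal $\varphi\in C_c^\infty(\Omega\times[0,T))$. We write $u\in X^h_T$ if $\|u(t)\|_{h,t}$ is essentially bounded on $(0,T)$. Such a field is Lipschitz in $x$, so the no-slip condition holds pointwise. The same definitions with $K=\emptyset$ apply to the Cauchy problem.

A condition at infinity is needed for uniqueness, since $U=c(t)$ solves the Cauchy problem for any function $c$. We require $u$ to be asymptotic to a solution $U$ of the Cauchy problem, and we fix the Galilean frame of $U$ by prescribing a mean value. To this end we fix a radial $\rho\in C_c^\infty(B_1)$ with $\rho\geq0$ and $\int\rho=1$. Our main result is as follows.

\begin{thm}\label{main}
Let $h$ be admissible, $u_0\in L^h_\sigma(\Omega)$ and $M\geq\max\{1,[u_0]_h\}$. Let $c:[0,\infty)\to\R$ be Lipschitz with $c(0)=\int\rho u_0$ and $|c'|\leq M^2$. Then the following hold for $T=\varepsilon/M^2$.

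\noindent(i) The Cauchy problem for $u_0$ has a unique weak solution $U\in X^h_T$ with $\int\rho U(t)\dd x=c(t)$.

\noindent(ii) The problem \eqref{NS} has a unique weak solution $u\in X^h_T$ with $u-U\in L^\infty(0,T;L^2)$, and
\[
\sup_{0<t<T}\Big\{[u]_h+t^{1/2}\|\nabla u\|_\infty+\|u-U\|_2+\|u-U\|_\infty\Big\}\leq CM .
\]
The constants $\varepsilon,C>0$ depend only on $\Omega$, $h$ and $\rho$. If $n=2$, existence and uniqueness in (i) and (ii) hold for every $T<\infty$.
\end{thm}

The condition \eqref{adm} cannot be weakened.

\begin{thm}\label{sharp}
Suppose that the modulus $h$ is not admissible. Then there is a smooth $u_0\in L^h_\sigma(\Omega)$, with bounded gradient and supported away from $K$, such that for no $T>0$ does \eqref{NS} have a weak solution with $\operatorname{ess\,sup}_{0<t<T}[u(t)]_h<\infty$.
\end{thm}

Part (ii) of Theorem \ref{main} comes from a more general fact: the obstacle can be placed in any flow of the whole space which satisfies linear bounds. Let $\ell(r)=1+r$.

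\begin{thm}\label{insert}
Let $(U,P)$ solve the Cauchy problem on $(0,T)$, $T<\infty$, in the sense of distributions, with initial value $U_0$. Assume that for some $M\geq1$
\begin{equation}\label{hypU}
|U|\leq M\jx,\qquad\|U(t)\|_{\ell,t}\leq M,\qquad|\nabla P|\leq M^2t^{-1/2}\jx .
\end{equation}
Let $u_0$ be solenoidal, vanish on $K$, and satisfy $\|u_0-U_0\|_2+\|u_0-U_0\|_\infty\leq M$. Then for each $T'\leq T$ the problem \eqref{NS} has at most one weak solution $u\in X^\ell_{T'}$ with $u-U\in L^\infty(0,T';L^2)$. It exists for $T'=\min\{T,\varepsilon/M^2\}$, and then
\[
\sup_{0<t<T'}\Big\{\|u-U\|_2+\|u-U\|_\infty+t^{1/2}\|\nabla(u-U)\|_\infty\Big\}\leq CM,
\]
where $\varepsilon,C>0$ depend only on $\Omega$. If $n=2$, it exists for $T'=T$.
\end{thm}

\begin{rems}
(i) (The largest modulus) Put $a_j=2^{-j}h(2^j)$ and $s_j=\sum_{k\geq j}a_k^2$. Then \eqref{adm} means $s_j\leq Ca_j$ for $j\geq0$. This holds for $h=(1+r)^\beta$, $0\leq\beta<1$, and for $h(r)\sim r/\log r$. Conversely, it implies $s_j-s_{j+1}\geq s_j^2/C^2$, hence $s_j\leq C^2/j$ and $a_{2j}\leq(s_j/j)^{1/2}\leq C/j$. So every admissible modulus is $O(r/\log r)$. In particular, Theorem \ref{sharp} applies to $h(r)\sim r/(\log r)^s$, $s<1$, and to $h=\ell$. It excludes solutions in the class of the data, and says nothing about larger classes.

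\noindent(ii) (Bounded data) For $h\equiv1$, the mild solution $U$ of \cite{GIM} is among the flows in Theorem \ref{main} (i), after $M$ is enlarged by a constant factor. The solution in \cite{A} is a limit of finite energy solutions with uniformly bounded data. Theorem \ref{insert} applies to them with a common $M$, so the limit satisfies $u-U\in L^\infty(0,T;L^2)$ and is our solution. Thus the existence theorem of \cite{A} extends from $C^3$ to $C^{1,\alpha}$ boundaries. Like \cite{A}, we use finite time estimates of the Stokes semigroup, and for this reason we take $M\geq1$. We do not extend the H\"older estimates of $\nabla u$ given there.

\noindent(iii) (Linear flows) Theorem \ref{insert} applies to $U=Ax$ when $\operatorname{tr}A=0$ and $A^2$ is symmetric. For $n=2$ the second condition is automatic. We obtain global flows past an obstacle in any shear, strain or rotation.
\end{rems}

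The exterior problem for bounded data was studied in \cite{GMZ}, \cite{Mar}, \cite{A}. For $n=2$, global solutions were obtained by Abe \cite{A2} under a finite Dirichlet integral, and by Maremonti and Shimizu \cite{MS} for all bounded data. The idea of perturbing from the whole space is taken from \cite{MS}. The linear estimates of Abe and Giga \cite{AG} were extended to nonsmooth domains by Geng and Shen \cite{GS}, whose theorem we use.

As far as we know, strong solutions with growing velocity have been constructed in exterior domains only around special backgrounds, such as rigid rotations \cite{Hi}. In the whole space, linear backgrounds are treated in \cite{HS}, \cite{SU}, and McOwen and Topalov \cite{MT} allow growth $|x|^\beta$, $\beta<1/2$, in weighted Sobolev spaces. For the planar Euler equations, the same range of $\beta$ is treated locally in time in \cite{CK} and globally in \cite{CoK}. Chae and Wolf \cite{CW} solve the Euler equations locally for Lipschitz data of linear growth under a summability condition over dyadic scales, and they too fix the frame by a normalization at the origin. Theorem \ref{sharp} is a large scale counterpart of the ill-posedness of the Euler equations in $C^1$ \cite{BL}, \cite{EM}.

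Our proof does not use the composition operator $S(t)\mathbb P\D$ of \cite{A}. We show instead that the projected nonlinear term is locally bounded. In the whole space this comes from the quadratic cancellation in the pressure, observed by Silvestre and Constantin (see \cite{Co}). At the boundary it comes from a reflection estimate for the Neumann problem. For $n=2$ we use the vorticity at small scales and the equation at large scales, an idea which goes back to Serfati \cite{Se} and Sawada and Taniuchi \cite{ST}.

In Section 2 we extend the Stokes semigroup to linearly growing data. Section 3 contains estimates of the drift and the pressure. Theorems \ref{insert}, \ref{main} and \ref{sharp} are proved in Sections 4, 5 and 6, respectively. The reflection estimate is proved in Appendix A.

\section{An extension of the Stokes semigroup}

Let $L_*$ be the space of solenoidal fields $f$ which vanish on $K$ and satisfy $\|f\|_*=\|f/\jx\|_\infty<\infty$. Weak solutions of the Stokes equations are defined by omitting $u\otimes u$ in \eqref{weak}. This section is devoted to the following result.

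\begin{thm}\label{lin}
There are linear operators $S(t)=e^{t\Delta}+D(t)$ on $L_*$, $0<t\leq1$, such that $S(t)f$ is a weak solution of the Stokes equations in $\Omega$ for the data $f$, and
\begin{equation}\label{D}
\jx^n|D(t)f|+t^{1/2}\jx^{n+1}|\nabla D(t)f|\leq C\|f\|_*\quad\text{in }\R .
\end{equation}
The map $t\mapsto D(t)f$ is continuous from $(0,1]$ into $L^2\cap W^{1,\infty}$.
\end{thm}

\subsection{Compactly supported data}
Let $S_0(t)$ be the Stokes semigroup on $L^2_\sigma(\Omega)$. Recall that $C^\infty_{c,\sigma}(\Omega)$, the space of smooth solenoidal fields with compact support in $\Omega$, is dense in the spaces of solenoidal $L^2$- and $H^1$-fields vanishing on $K$ \cite[Chapter III]{Gal}.

\begin{prop}\label{gs}
For compactly supported $f\in L^\infty_\sigma(\Omega)$ and $0<t\leq1$,
\[
\|S_0(t)f\|_\infty+t^{1/2}\|\nabla S_0(t)f\|_\infty\leq C\|f\|_\infty ,
\]
and $S_0(t)f$ is continuous in $t>0$ with values in $L^2\cap W^{1,\infty}$.
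\end{prop}

\begin{proof}
By \cite[Theorem 1.6]{GS}, there is $\lambda_0$ such that for $|\lambda|>\lambda_0$, $|\arg\lambda|<3\pi/4$ and $f\in L^\infty_\sigma(\Omega)$, the problem $\lambda v-\Delta v+\nabla q=f$, $\D v=0$, $v|_{\partial\Omega}=0$ has a solution such that $q$ has a limit at infinity and $|\lambda|\|v\|_\infty+|\lambda|^{1/2}\|\nabla v\|_\infty\leq C\|f\|_\infty$. The harmonic function $q$ satisfies $\nabla q\in L^2$ near infinity. If $f$ has compact support, it follows that $v\in H^1$, so $v$ is given by the $L^2$-resolvent. The Dunford integral yields the assertions.
\end{proof}

\subsection{Decay and uniqueness}

\begin{lem}\label{decay}
Let $T\leq1$. Let $e$ be solenoidal with $|e|\leq L\jx$, and let $\iint e\cdot(\partial_t\varphi+\Delta\varphi)=0$ for all $\varphi$ as in \eqref{weak}. Assume that $e(R\,\cdot,t)\to0$ in $\mathcal D'(\R\setminus\{0\})$ as $R\to\infty$, for a.e.\ $t$. Then
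\begin{equation}\label{dec}
|e|+|x||\nabla e|\leq CL|x|^{-n}\qquad\text{for }|x|\geq3 .
\end{equation}
If in addition $e=0$ on $K$ and $\nabla e\in L^1(0,T;L^\infty_{\rm loc}(\R))$, then $e=0$.
\end{lem}

\begin{proof}
Extend $e$ by zero to $t<0$. Then $\omega_{ij}=\partial_je_i-\partial_ie_j$ is caloric in $\{|x|>1\}\times(-\infty,T)$, and so is $\Delta e=\D\omega$. Interior estimates give $|\Delta e|+|\nabla\Delta e|\leq CL\jx$ for $|x|\geq3/2$. Comparison with the supercaloric function $\exp(t-|x|)$ improves this bound to $CL\exp(-|x|)$.

By de Rham's theorem, $e(t)-\int_0^t\Delta e\dd s=\nabla Q$ in $\{|x|>3/2\}$ for a.e.\ $t$. Here $Q$ is harmonic and $|\nabla Q|\leq CL\jx$. Both terms on the left have zero flux through spheres. Hence the expansion of $\nabla Q$ in spherical harmonics consists of an affine field and of terms of degree at most $-n$. The affine field vanishes by the assumption on $e(R\,\cdot,t)$, and \eqref{dec} follows.

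Under the additional assumptions, $v(t)=\int_0^te\dd s$ is a solenoidal $H^1$-field vanishing on $K$, and $(\partial_tv,\varphi)+(\nabla v,\nabla\varphi)=0$ for $\varphi\in C^\infty_{c,\sigma}(\Omega)$. By density we may take $\varphi=v(t)$, which gives $v=0$.
\end{proof}

\subsection{Truncation}
Fix $\psi\in C_c^\infty(B_2)$ with $0\leq\psi\leq1$ and $\psi=1$ on $B_1$, and put $\psi_R=\psi(\cdot/R)$. For a solenoidal $f\in L^\infty_{\rm loc}$, the antisymmetric matrix
\[
\Phi_{ij}(x)=\int_0^1s^{n-2}\big(x_jf_i(sx)-x_if_j(sx)\big)\dd s
\]
satisfies $\sum_j\partial_j\Phi_{ij}=\int_0^1\partial_s(s^{n-1}f_i(sx))\dd s=f_i$. Therefore
\[
\cT_Rf=\D(\psi_R\Phi)=\psi_Rf+\Phi\nabla\psi_R
\]
is solenoidal, equals $f$ in $B_R$, is supported in $B_{2R}$, and depends only on $f|_{B_{2R}}$. If $R\geq1$, $|f|\leq Mh(|x|)$ and $[f]_h\leq M$, then
\begin{equation}\label{trunc}
|\cT_Rf|\leq CMh(|x|),\qquad[\cT_Rf]_h\leq CM,\qquad\|\nabla\cT_Rf\|_\infty\leq C(M+\|\nabla f\|_\infty).
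\end{equation}
The first and third bounds are immediate. An increment of $\cT_Rf$ of length $r$ is at most $CMh(R)$ if $r\geq R$, and at most $CM(h(r)+rh(R)/R)$ if $r\leq R$. Both are bounded by $CMh(r)$.

\begin{proof}[Proof of Theorem \ref{lin}]
Put $f_1=\cT_3f$ and $v=e^{t\Delta}(f-f_1)$. Since $f-f_1=0$ in $B_3$, the field $v$ is smooth in $\overline{B_2}\times[0,1]$, vanishes there at $t=0$, and each of its derivatives is bounded there by $C\|f\|_*$. So $F=(\partial_t-\Delta)\cT_1v$ is solenoidal, supported in $B_2\setminus B_1$, and bounded by $C\|f\|_*$. We define
\[
S(t)f=S_0(t)f_1+v-\cT_1v+\int_0^tS_0(t-s)F(s)\dd s .
\]
This is a weak solution for the data $f$. The difference
\[
D(t)f=S_0(t)f_1-e^{t\Delta}f_1-\cT_1v+\int_0^tS_0(t-s)F(s)\dd s
\]
belongs to $L^2$. By Proposition \ref{gs} it has the stated continuity, and $|D(t)f|+t^{1/2}|\nabla D(t)f|\leq C\|f\|_*$. The first part of Lemma \ref{decay} applies to $e=D(t)f$ and gives \eqref{D}.
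\end{proof}

\section{Estimates of the drift and the pressure}

We put $\|f\|_Y=\|f\|_2+\|f\|_\infty$ and $\|f\|_{Y,t}=\|f\|_Y+t^{1/2}\|\nabla f\|_\infty$. The Banach space $Y_T$ is defined by the norm $\sup_{0<t<T}\|f(t)\|_{Y,t}$.

\subsection{The drift}

\begin{lem}\label{drift}
There is $\delta_0=\delta_0(n)\in(0,1]$ with the following property. Let $T\leq1$, and let $b$ be solenoidal and locally bounded, with $\|b(t)\|_{\ell,t}\leq\Theta$ and $\Theta T^{1/2}\leq\delta_0$. Let
\[
\partial_t\theta+b\cdot\nabla\theta-\Delta\theta=f\quad\text{in }\R\times(0,T),\qquad\theta(0)=\theta_0,
\]
where $\theta/\jx$, $t^{1/2}\nabla\theta$ and $t^{1/2}f/\jx$ are bounded. Then for every modulus $h$
\begin{equation}\label{dh}
\sup_t\|\theta\|_{h,t}\leq C\Big([\theta_0]_h+T^{1/2}\sup_tt^{1/2}[f]_h\Big).
\end{equation}
If $\theta\in Y_T$, then also
\begin{equation}\label{dY}
\sup_t\|\theta\|_{Y,t}\leq C\Big(\|\theta_0\|_Y+T^{1/2}\sup_tt^{1/2}\|f\|_Y\Big).
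\end{equation}
\end{lem}

\begin{proof}
Put $\Xi=\sup_tt^{1/2}\|\nabla\theta\|_\infty$. Fix $(x,t)$ and solve $\xi'=b(\xi,s)$, $\xi(t)=x$. The function $\theta(\xi(s)+y,s)$ solves the heat equation in $(y,s)$ with the right-hand side $f(\xi(s)+y,s)-\beta(y,s)$, where
\[
\beta=\big(b(\xi+y,s)-b(\xi,s)\big)\cdot\nabla\theta(\xi+y,s),\qquad|\beta|\leq\Theta\,\Xi\,s^{-1/2}\langle y\rangle .
\]
With the heat kernel $\Gamma$, we thus have
\begin{equation}\label{frozen}
\theta(x,t)=\int\Gamma(y,t)\theta_0(\xi(0)+y)\dd y+\int_0^t\!\!\int\Gamma(y,t-s)\big(f(\xi(s)+y,s)-\beta(y,s)\big)\dd y\dd s .
\end{equation}
Replacing $\Gamma$ by $-\nabla\Gamma$ gives $\nabla\theta(x,t)$. Since $\int\nabla\Gamma\dd y=0$ and $\int|\nabla\Gamma(y,\tau)|\langle y\rangle\dd y\leq C\tau^{-1/2}$ for $\tau\leq1$, we get
\[
\Xi\leq C[\theta_0]_h+CT^{1/2}\sup_tt^{1/2}[f]_h+C(n)\,\Theta T^{1/2}\,\Xi .
\]
The last term is absorbed if $\delta_0$ is small. Two trajectories satisfy $|\xi_1(s)-\xi_2(s)|\leq e^{2}|x_1-x_2|$, and the contribution of $\beta$ to \eqref{frozen} is at most $C\Xi$. Subtracting \eqref{frozen} at two points proves \eqref{dh}.

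The case $h\equiv1$ and \eqref{frozen} give the $L^\infty$-parts of \eqref{dY}. For the $L^2$-part we test the equation with $\psi_R^2\theta$. Since $|b||\nabla\psi_R|$ is bounded uniformly in $R\geq1$, the error terms are $O(\iint_{|x|>R}|\theta|^2)$ and vanish as $R\to\infty$. Hence $\|\theta(t)\|_2\leq\|\theta_0\|_2+\int_0^t\|f\|_2\dd s$.
\end{proof}

\subsection{The pressure}
From now on, sums over $R,R',r$ run over powers of $2$. Let $E$ be the fundamental solution of $-\Delta$ and $\rho_R=R^{-n}\rho(\cdot/R)$. By Newton's theorem, $k_R=E*(\rho_R-\rho_{2R})=R^{2-n}k_1(\cdot/R)$ is smooth and supported in $B_{2R}$. For solenoidal $u,v$ we define the symmetric bilinear expression
\[
\pi_R(u,v)=\sum_{i,j}\nabla\partial_i\partial_jk_R*(u_iv_j).
\]
It is unchanged when constants are subtracted from $u$ and $v$. So for all $a,a'\in\R$ and $l\geq0$,
\begin{equation}\label{piR}
|\nabla^l\pi_R(u,v)(x)|\leq C_lR^{-n-1-l}\int_{|y-x|<2R}|u-a||v-a'|\dd y .
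\end{equation}
If $u\cdot\nabla v\in L^2$ and $\mathbb Q$ is the projection of $L^2(\R)$ onto gradients, then
\begin{equation}\label{piQ}
\pi_R(u,v)=\nabla\D k_R*(u\cdot\nabla v)=-(\rho_R-\rho_{2R})*\mathbb Q(u\cdot\nabla v).
\end{equation}
We shall use the two inequalities
\begin{equation}\label{sums}
\sum_{r\leq R'\leq R}\frac{h(R')^2}{R'}\leq C\,\frac{h(r)}{r}\,h(R),\qquad R\sum_{R'\geq R}\frac{h(R')^2}{R'^2}\leq Ch(R)\quad(R\geq1).
\end{equation}
The first holds for every modulus, because
\[
\int_r^Rh^2s^{-2}\dd s\leq h(r)^2/r+2\int_r^Rh'hs^{-1}\dd s\leq 3h(R)h(r)/r .
\]
The second is \eqref{adm}, and it implies $h(R)/R\to0$.

\begin{lem}\label{press}
Let $0<t\leq1$, and let $u,v,w$ be solenoidal.

\noindent(i) Let $h$ be admissible and $\|u\|_{h,t},\|v\|_{h,t}<\infty$. Then $\pi(u,v)=\sum_R(\pi_R-\int\rho\,\pi_R)(u,v)$ converges locally uniformly to a gradient with divergence $-\D(u\cdot\nabla v)$, and
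\[
[\pi(u,v)]_h\leq Ct^{-1/2}\|u\|_{h,t}\|v\|_{h,t}.
\]
(ii) If $\|w\|_{Y,t},\|v\|_{\ell,t}<\infty$, then $q(w,v)=-\mathbb Q(w\cdot\nabla v)=\sum_R\pi_R(w,v)$ satisfies
\[
\|q(w,v)\|_Y\leq Ct^{-1/2}\|w\|_{Y,t}\|v\|_{\ell,t}.
\]
\end{lem}

\begin{proof}
Normalize the norms to $1$. In both cases \eqref{piR} gives
\[
\sum_{R\leq1}\|\pi_R\|_\infty\leq C\sum_R\min\{R/t,1/R\}\leq Ct^{-1/2}.
\]
In (i), for $R>1$ we have $|\pi_R(x)-\pi_R(y)|\leq Ch(R)^2R^{-1}\min\{1,|x-y|/R\}$. By \eqref{sums}, the sum over $R>1$ is at most $Ch(|x-y|)$. The divergences $-(\rho_R-\rho_{2R})*\D(u\cdot\nabla v)$ telescope, and $|\rho_R*\D(u\cdot\nabla v)|\leq Ch(R)^2/R^2\to0$ as $R\to\infty$. In (ii), the $L^2$-bound is clear, and \eqref{piQ} gives $\|\pi_R\|_\infty\leq CR^{-n/2}t^{-1/2}$, which is summable over $R>1$.
\end{proof}

\section{Flows past the obstacle}

We prove Theorem \ref{insert}. We first truncate the background flow in the terms which are linear in $u-U$, and then obtain estimates independent of the truncation.

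Let $b$ be either $U$ or $\cT_mU$, $m\geq2$. In both cases $b=U$ in $B_2$. By \eqref{trunc}, $|b|\leq CM\jx$, and $\|b(t)\|_{\ell,t}\leq CM$ for $t\leq1$. With $w=u-U$ and $w_0=u_0-U_0$, we consider
\begin{equation}\label{Pb}
\partial_tu-\Delta u+U\cdot\nabla U+N(w)+\nabla p=0,\qquad N(w)=(b+w)\cdot\nabla w+w\cdot\nabla b,
\end{equation}
together with the remaining conditions in \eqref{NS}. For $b=U$ this is \eqref{NS}. A \emph{solution} on $(0,\tau)$ means a weak solution with $w\in Y_\tau$. The solutions in Theorem \ref{insert} are of this kind, because $\|w\|_\infty\leq C(\|w\|_2+[w]_\ell)$. The bounds on $U$ and $b$ persist when the origin of time is moved forward, so the statements below can be restarted at later times.

Let $\tau\leq\min\{1,T\}$, and let $\mathcal W_\tau$ be the set of solenoidal $w\in Y_\tau$ with $w=-U$ on $K$. It contains $-\cT_1U$. For $w\in\mathcal W_\tau$ we put
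\[
\Theta=M+\sup_{t<\tau}\|w\|_{Y,t},\qquad q=q(w,2b+w),\qquad\Pi=\nabla P+q .
\]
Since $\D(b\cdot\nabla w)=\D(w\cdot\nabla b)$, the gradient $\Pi$ satisfies $\D\Pi=-\D(U\cdot\nabla U+N(w))$. This divergence is bounded for each $t$, so $\Pi$ is locally H\"older continuous with any exponent less than $1$. Moreover, $U\cdot\nabla U+N(w)=0$ on $K$. Thus Lemma \ref{refl} provides a solenoidal field $\cR\Pi$ which equals $\Pi$ on $K$ and is a gradient in $\Omega$. The field
\[
g=-U\cdot\nabla U-N(w)-\Pi+\cR\Pi
\]
is solenoidal and vanishes on $K$. By Lemmas \ref{press} (ii) and \ref{refl},
\begin{equation}\label{g}
\|q\|_Y+\|\cR\Pi\|_Y+\|g\|_*\leq C\Theta^2t^{-1/2}.
\end{equation}
By Duhamel's formula for $U$, we have $S(t)u_0+\int_0^tS(t-s)g\dd s=U+y+z$, where
\begin{equation}\label{yz}
y=e^{t\Delta}w_0-\int_0^te^{(t-s)\Delta}\big(N(w)+q-\cR\Pi\big)\dd s,\qquad z=D(t)u_0+\int_0^tD(t-s)g\dd s .
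\end{equation}
Theorem \ref{lin} and \eqref{g} yield
\begin{equation}\label{z}
\jx^n|z|+t^{1/2}\jx^{n+1}|\nabla z|\leq C(M+\tau^{1/2}\Theta^2).
\end{equation}

\begin{prop}\label{equiv}
For $w\in\mathcal W_\tau$, the field $u=U+w$ solves \eqref{Pb} if and only if $w=y+z$.
\end{prop}

\begin{proof}
The field $U+y+z$ is a weak solution of the Stokes equations with data $u_0$ and force $g$. In $\Omega$, $g$ differs from $-U\cdot\nabla U-N(w)$ by a gradient. This proves the ``if'' part.

Conversely, let $u$ be a solution. Then $e=w-y-z$ solves the homogeneous Stokes equations with zero data and vanishes on $K$. Also $e/\jx$ and $t^{1/2}\nabla e/\jx$ are bounded. Writing $(b+w)\cdot\nabla w$ in divergence form in \eqref{yz}, we find $e(t)=e_1+\D e_2$ with $e_1,e_2/\jx\in L^2$. Hence $e(R\,\cdot,t)=O(R^{-n/2})$ in the sense of distributions, and Lemma \ref{decay} gives $e=0$.
\end{proof}

\begin{prop}\label{local}
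Let $b=\cT_mU$. There are $\varepsilon,C>0$, depending only on $\Omega$, such that \eqref{Pb} has a solution on $(0,T')$, $T'=\min\{T,\varepsilon/M^2\}$, and every solution satisfies $\|w\|_{Y,t}\leq CM$ for $t\leq T'$. Solutions are continuous in $t>0$ with values in $U+(L^2\cap W^{1,\infty})$.
\end{prop}

\begin{proof}
Here $b$ is bounded. We estimate the $L^2$-norm of $e^{(t-s)\Delta}((b+w)\cdot\nabla w)$ by $C(t-s)^{-1/2}\|b+w\|_\infty\|w\|_2$. Together with \eqref{g} and \eqref{z}, this gives $\|y+z\|_{Y,t}\leq CM+C_m\tau^{1/2}\Theta^2$. The map $w\mapsto y+z$ is a polynomial of degree two, and the same estimates bound its Lipschitz constant by $C_m\tau^{1/2}\Theta$. So it is a contraction on a ball of $\mathcal W_\tau$ when $\tau$ is small, depending on $m$ and $M$. We obtain a solution which can be continued as long as $\|w\|_Y$ stays bounded. Its continuity follows from \eqref{yz}.

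For any solution, $w=y+z$ and \eqref{yz} give
\begin{equation}\label{yeq}
\partial_ty+(b+w)\cdot\nabla y-\Delta y=-(b+w)\cdot\nabla z-w\cdot\nabla b-q+\cR\Pi .
\end{equation}
The decay in \eqref{z} compensates for the growth of $b$. Thus, if $\delta=\tau^{1/2}\Theta\leq1$, the $Y$-norm of the right-hand side is at most $C\Theta^2t^{-1/2}$, with $C$ independent of $m$. For small $\delta$, \eqref{dY} and \eqref{z} now yield $\Theta\leq C(M+\delta\Theta)$. Hence there are $\delta_1,C_1>0$ such that $\delta\leq\delta_1$ implies $\Theta\leq C_1M$. The quantity $\tau^{1/2}\Theta$ is continuous in $\tau$ and tends to $0$ as $\tau\to0$. If $C_1\varepsilon^{1/2}<\delta_1$ and $\varepsilon\leq1$, it cannot reach $\delta_1$ for $\tau\leq T'$.
\end{proof}

\begin{prop}\label{global}
Let $n=2$ and $b=\cT_mU$. Then the solution exists on $(0,T)$ and $w$ is bounded in $Y_T$, uniformly in $m$.
\end{prop}

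\begin{proof}
Put $t_0=T'/2$, $Z=\cT_1U$, $\tilde w=w+Z$ and $\tilde b=b-Z$. Then $\tilde w$ vanishes on $K$, and in the weak sense in $\Omega$
\[
\partial_t\tilde w-\Delta\tilde w+(\tilde b+\tilde w)\cdot\nabla\tilde w+\tilde w\cdot\nabla\tilde b+\nabla\tilde p=F:=\partial_tZ-\Delta Z+b\cdot\nabla b-\tilde b\cdot\nabla\tilde b .
\]
The force $F$ is supported in $B_2$ and is independent of $m$. Interior estimates for the heat equation give $\partial_tU\in L^4(B_2\times(t_0,T))$. Since $\int_0^1s^{-1/2}\dd s<\infty$, the operator $\cT_1$ is bounded on $L^4(B_2)$. So $F\in L^2(t_0,T;H^{-1})$.

By \eqref{yz} and \eqref{z}, applied on overlapping time intervals, $\nabla\tilde w$ is in $L^2_{\rm loc}$ in time with values in $L^2$. As $\tilde b+\tilde w$ is bounded, the energy equality holds, and
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\tilde w\|_2^2+\|\nabla\tilde w\|_2^2\leq\|\nabla\tilde b\|_\infty\|\tilde w\|_2^2+\|F\|_{H^{-1}}\|\tilde w\|_{H^1}.
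\]
The inequalities of Gronwall and Ladyzhenskaya give $M_1\geq M$, independent of $m$, such that on the interval of existence
\begin{equation}\label{en}
\sup_t\|w\|_2+\sup_{t\leq2t_0}\|w\|_\infty+\int_{t>t_0}\|w\|_4^4\dd t\leq M_1 .
\end{equation}

Put $\mu(t)=M_1+\|w(t)\|_\infty$. Proposition \ref{local}, restarted at time $s$, gives $C_0\geq1$ such that for $\lambda\geq\mu(s)$ and $0<t-s\leq\varepsilon\lambda^{-2}$
\begin{equation}\label{restart}
\mu(t)+(t-s)^{1/2}\|\nabla w(t)\|_\infty\leq C_0\lambda .
\end{equation}
Suppose that $\mu$ first attains a large value $\lambda$ at time $t_\lambda$. Then $t_\lambda>2t_0$. Let $I_\lambda=(t_\lambda-\varepsilon\lambda^{-2}/2,t_\lambda)$. Applying \eqref{restart} from the time $t_\lambda-\varepsilon\lambda^{-2}$, we get $\|\nabla w\|_\infty\leq C\lambda^2$ on $I_\lambda$. Applying it from $s\in I_\lambda$, with $\mu(s)$ in place of $\lambda$, we get $\lambda/C_0\leq\mu(s)\leq\lambda$. So at each time in $I_\lambda$ we have $|w|\geq\lambda/C$ on a disk of radius $1/(C\lambda)$. Consequently
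\[
\int_{I_\lambda}\|w\|_4^4\dd t\geq1/C .
\]
The intervals $I_\lambda$ for $\lambda=(2C_0)^j$ are disjoint, and \eqref{en} limits their number. Hence $\mu$ is bounded independently of $m$. The solution therefore reaches $T$, and \eqref{restart} bounds its gradient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{insert}]
Let $U+w_m$ be the solutions for $b=\cT_mU$, on $(0,T')$, or on $(0,T)$ if $n=2$. By the equation, the functions $t\mapsto(w_m(t),\varphi)$ are equicontinuous for $\varphi\in C^\infty_{c,\sigma}(\Omega)$. Along a subsequence they converge for all $t$ and $\varphi$. For fixed $t>0$, $w_m(t)$ is bounded in $L^2\cap W^{1,\infty}$. Two of its limit points differ by an element of $L^2_\sigma(\Omega)$ orthogonal to $C^\infty_{c,\sigma}(\Omega)$, so they coincide. Thus $w_m(t)\to w(t)$ locally uniformly for every $t>0$. Since $\cT_mU=U$ in $B_m$, dominated convergence shows that $u=U+w$ satisfies \eqref{weak}. The bounds pass to the limit.

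Now let $u^1,u^2$ be two solutions, and let $\Theta$ bound both as above. Put $W=u^1-u^2$ and $\Xi=\sup_{t<\tau}\|W\|_{Y,t}$. We use Proposition \ref{equiv} with $b=U$ and write $q,g,y,z$ for the differences of the corresponding fields. By symmetry $q=q(W,u^1+u^2)$, and
\[
g=-u^1\cdot\nabla W-W\cdot\nabla u^2-q+\cR q,\qquad\|q\|_Y+\|\cR q\|_Y+\|g\|_*\leq C\Theta\,\Xi\,t^{-1/2}.
\]
So the left-hand side of \eqref{z} is at most $C\tau^{1/2}\Theta\,\Xi$. Moreover, $y(0)=0$ and
\[
\partial_ty+u^1\cdot\nabla y-\Delta y=-u^1\cdot\nabla z-W\cdot\nabla u^2-q+\cR q .
\]
For small $\tau^{1/2}\Theta$, \eqref{dY} gives $\Xi\leq C\tau^{1/2}\Theta\,\Xi$, so $W=0$ on $(0,\tau)$. Repeating the argument covers the whole interval.
\end{proof}

\section{The flow at infinity}

In this section $h$ is admissible. We construct the flow $U$ of Theorem \ref{main} and check \eqref{hypU}.

\begin{prop}\label{ident}
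Let $U\in X^h_T$ be a weak solution of the Cauchy problem with data $u_0$ and mean $c(t)$ as in Theorem \ref{main}. Then it is a distributional solution with initial value $u_0$ and
\begin{equation}\label{P}
\nabla P=\pi(U,U)-c'+\int\big(U\Delta\rho+(U\cdot\nabla\rho)U\big)\dd x .
\end{equation}
There is at most one such $U$.
\end{prop}

\begin{proof}
The distribution $Z=U(t)-u_0-\int_0^t(\Delta U-U\cdot\nabla U-\pi(U,U))\dd s$ is divergence-free and curl-free for a.e.\ $t$, hence harmonic. Thus $\nabla Z=\nabla\rho_R*Z$, which is $O(h(R)/R)$ at each point as $R\to\infty$. So $Z$ is constant in $x$. Pairing it with $\rho$ gives \eqref{P}.

Let $U^1,U^2$ be two solutions. We allow constants to depend on them, and put $W=U^1-U^2$, $V=U^1+U^2$ and
\[
\eta(t)=\sup_{R\geq1}R^{-n/2}h(R)^{-1}\|W(t)\|_{L^2(B_R)},
\]
which is bounded. By \eqref{P}, $\nabla P^1-\nabla P^2=\pi(W,V)+O(\eta)$. Fix a dyadic $R\geq1$ and write $\pi_r=\pi_r(W,V)$. On $B_{2R}$, the sum $\sum_{r\leq R}\pi_r$ depends only on $W\cdot\nabla V$ in $B_{4R}$. Hence \eqref{piQ} gives
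\[
\Big\|\sum_{r\leq R}\pi_r\Big\|_{L^2(B_{2R})}\leq2\|\nabla V\|_\infty\|W\|_{L^2(B_{4R})}.
\]
For $r\geq1$ and $|x|\leq2r$, \eqref{piR} gives $|\nabla^l\pi_r(x)|\leq C\eta\,h(r)^2r^{-1-l}$. By \eqref{sums} and the preceding bound with $R=1$, it follows that on $B_{2R}$
\[
\Big|\int\rho\sum_{r\leq R}\pi_r\Big|+\sum_{r>R}\Big|\pi_r-\int\rho\,\pi_r\Big|\leq Ct^{-1/2}\eta\,h(R).
\]
Thus $f=-W\cdot\nabla U^2-\nabla(P^1-P^2)$ satisfies $\|f\|_{L^2(B_{2R})}\leq Ct^{-1/2}\eta R^{n/2}h(R)$. We test $\partial_tW+U^1\cdot\nabla W-\Delta W=f$ with $\psi_R^2W$, divide by $R^nh(R)^2$ and take the supremum over $R$. This gives $\eta(t)^2\leq C\int_0^ts^{-1/2}\eta(s)^2\dd s$, so $\eta=0$.
\end{proof}

For bounded, compactly supported solenoidal data, the Cauchy problem has a mild solution $V$ \cite{GIM}. It is smooth with bounded derivatives for $t>0$, $t^{1/2}\nabla V$ is bounded near $t=0$, and it can be continued as long as $\|V\|_\infty$ is bounded. Its pressure gradient is $\nabla P=\sum_R\pi_R(V,V)$. For $n=2$ it is global \cite{GMS}. We estimate $V$ in terms of $[V(0)]_h$ alone.

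\begin{prop}\label{cauchy}
If $[V(0)]_h\leq M$ and $M\geq1$, then $V$ exists for $t\leq\varepsilon/M^2$, and $\|V(t)\|_{h,t}\leq CM$ there. The same holds when starting from any later time.
\end{prop}

\begin{proof}
Let $\Theta=\sup_{t<\tau}\|V\|_{h,t}$. We apply \eqref{dh} with $b=\theta=V$ and $f=-\nabla P$. By Lemma \ref{press} (i), $\Theta\leq C(M+\tau^{1/2}\Theta^2)$ as long as $\tau^{1/2}\Theta$ is small. The bound follows as in Proposition \ref{local}. By \eqref{piR},
\[
\|\nabla P\|_\infty\leq C\sum_R\min\{R\|\nabla V\|_\infty^2,R^{-1}\|V\|_\infty^2\}\leq C\|V\|_\infty\|\nabla V\|_\infty .
\]
So the maximum principle and Gronwall's inequality keep $\|V\|_\infty$ bounded.
\end{proof}

\begin{prop}\label{plane}
If $n=2$, then $\sup_{t\leq T}\|V(t)\|_{h,t}\leq C(M,T,h)$ for every $T<\infty$.
\end{prop}

\begin{proof}
By Proposition \ref{cauchy}, it suffices to bound $[V(t)]_h$, and we may move the origin of time to $\varepsilon/M^2$. Then $[V(0)]_h\leq C$, and the maximum principle gives $\|\omega(t)\|_\infty\leq C$ for the vorticity. In this proof $C$ depends only on $M$, $h$ and $\rho$. For dyadic $R$ we put $V_R=\rho_R*V$ and
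\[
H(R,t)=\sup_{|x-y|\leq R}|V(x,t)-V(y,t)|,\qquad A(R,t)=\|V-V_R\|_\infty+R^2\|\nabla^2V_R\|_\infty .
\]
Then $H(R)\leq2A(R)+R\|\nabla V_R\|_\infty$, and $H(R)/R$ is non-increasing in dyadic $R$.

\emph{Step 1: three inequalities.} Since $V_R-V_{2R}=-\nabla^\perp k_R*\omega$, summation over scales gives
\begin{equation}\label{A1}
A(R,t)\leq CR .
\end{equation}
Let $\mathcal L=\partial_t+V\cdot\nabla-\Delta$. As $V$ is solenoidal, for $l=0,1,2$
\[
\big|\mathcal L\nabla^lV_R+\nabla^l\rho_R*\nabla P\big|(x)\leq\int|\nabla^{l+1}\rho_R(x-y)||V(y)-V(x)|^2\dd y\leq CR^{-1-l}H(R)^2 .
\]
Moreover, $(\rho_R-\rho_{2R})*\nabla P=\pi_R(V,V)$, and $|\nabla^l\pi_R(V,V)|\leq CR^{-1-l}H(R)^2$. We apply the maximum principle for $\mathcal L$ to $V_r-V_R$ and to $R^2\nabla^2V_R$, and use \eqref{A1} for $V-V_r$. For $r\leq R$ this gives
\begin{equation}\label{A2}
A(R,t)\leq C\big(r+h(R)\big)+C\int_0^t\sum_{r\leq R'\leq R}\frac{H(R',s)^2}{R'}\dd s .
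\end{equation}
Here we used $R^2\sum_{R'\geq R}H(R')^2R'^{-3}\leq2H(R)^2/R$.

Let $p$ be the first order Taylor polynomial of $V_R$ at $x$. It is solenoidal, $\pi_R(p,p)=0$, and $|V-p|\leq CA(R)$ on $B(x,2R)$. From $\pi_R(V,V)=\pi_R(V-p,V+p)$ and \eqref{piR} we get $|\nabla\pi_R(V,V)|\leq CR^{-2}A(R)H(R)$. The maximum principle for $\nabla V_R$ now gives
\begin{equation}\label{A3}
R\|\nabla V_R(t)\|_\infty\leq Ch(R)+C\int_0^t\Big(\frac{H(R,s)^2}{R}+R\sum_{R'\geq R}\frac{A(R',s)H(R',s)}{R'^2}\Big)\dd s .
\end{equation}

\emph{Step 2: a continuity argument.} Let $L,\kappa,\Lambda\geq1$ and $\gamma(t)=e^{\kappa t}$. Suppose that for some $t\leq T$
\begin{equation}\label{boot}
H(R,s)\leq\gamma(s)\big(Lh(R)+\Lambda\big)\qquad\text{for all }R\text{ and }s\leq t .
\end{equation}
Let $r$ be dyadic with $r\leq\kappa^{-1/2}\Lambda\gamma(t)<2r$. Since $h(r)/r\to0$, we can take $\Lambda$ so large, depending on $L$, $\kappa$ and $T$, that $r\geq1$ and $L^2\gamma(T)^2h(r)/r\leq1$ for every $t\in[0,T]$. For $R\geq r$, the first inequality in \eqref{sums} gives
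\[
\int_0^t\sum_{r\leq R'\leq R}\frac{H(R',s)^2}{R'}\dd s\leq\frac{C\gamma(t)^2}{\kappa}\Big(L^2\frac{h(r)}{r}h(R)+\frac{\Lambda^2}{r}\Big)\leq C\big(h(R)+\kappa^{-1/2}\Lambda\gamma(t)\big).
\]
By \eqref{A2} for $R\geq r$ and \eqref{A1} for $R<r$, we obtain
\[
A(R,t)\leq C\big(h(R)+\kappa^{-1/2}\Lambda\gamma(t)\big)\qquad\text{for all }R .
\]
The same holds at all earlier times. Therefore $AH\leq C(\gamma Lh^2+\gamma^2L\Lambda h+\gamma^2\Lambda^2)$. For $R\geq r$, the second inequality in \eqref{sums} yields
\[
R\sum_{R'\geq R}\frac{A(R',s)H(R',s)}{R'^2}\leq C\Big(\gamma(s)Lh(R)+\gamma(s)^2L\Lambda\frac{h(r)}{r}+\gamma(s)^2\frac{\Lambda^2}{r}\Big).
\]
Inserting these bounds into \eqref{A3}, we find for $R\geq r$
\[
H(R,t)\leq C\big(1+\kappa^{-1}L\gamma(t)\big)h(R)+C\kappa^{-1/2}\Lambda\gamma(t).
\]
For $R<r$ we have $H(R,t)\leq H(r,t)\leq C\kappa^{-1/2}\Lambda\gamma(t)$, because $L\gamma(t)h(r)\leq r$. So if $L$ and $\kappa$ are large, depending only on $C$, then \eqref{boot} holds at time $t$ with a factor $1/2$. It holds with this factor at $t=0$, and $V$ is continuous in time with values in $L^\infty$. Hence \eqref{boot} holds up to $T$.
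\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $u_0$ vanishes on $K$, we have $|u_0|\leq CMh(|x|)$. Let $V_m$ be the mild solution for the data $\cT_mu_0$, $m\geq1$. By \eqref{trunc} and Propositions \ref{cauchy} and \ref{plane}, $\|V_m(t)\|_{h,t}$ is bounded uniformly in $m$ on $(0,T)$. Here $T=\varepsilon/M^2$ with the bound $CM$, or $n=2$ and $T$ is arbitrary. We solve
\[
\xi_m'=c(t)-(\rho*V_m)(-\xi_m,t),\qquad\xi_m(0)=0,
\]
and put $U_m(x,t)=V_m(x-\xi_m(t),t)+\xi_m'(t)$. Since $\xi_m'$ is Lipschitz and $\xi_m'(0)=0$, this is a weak solution for the data $\cT_mu_0$. It has the same seminorms as $V_m$, and $\int\rho U_m=c(t)$. Thus $U_m/h(|x|)$ is uniformly bounded. By \eqref{P}, so is $t^{1/2}(\partial_t-\Delta)U_m/\jx$. A subsequence converges locally uniformly in $\R\times(0,T]$ to a weak solution $U\in X^h_T$ with mean $c(t)$. Together with Proposition \ref{ident}, this proves (i).

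By \eqref{P} and Lemma \ref{press} (i), $U$ satisfies \eqref{hypU}, with $CM$ in place of $M$ when $T=\varepsilon/M^2$. We apply Theorem \ref{insert} with $U_0=u_0$ and decrease $\varepsilon$ if necessary. Since $[u]_h\leq[U]_h+2\|u-U\|_\infty$, we obtain (ii).
\end{proof}

\section{Non-existence}

We prove Theorem \ref{sharp}. We build data for which every dyadic scale produces a strain of the same sign near the obstacle. Put $a(R)=h(R)/R$.

Let $\Psi=\partial_1\partial_2E$ and $\Sigma_{ij}=\delta_{j1}\partial_i\partial_2E-\delta_{i1}\partial_j\partial_2E$. The matrix $\Sigma$ is antisymmetric and homogeneous of degree $-n$, has mean zero on spheres, and satisfies $\D\Sigma=\nabla\Psi$ for $x\neq0$. Take a smooth radial $\chi$ with $\chi=1$ on $B_1$ and $\chi=0$ outside $B_{3/2}$, and put
\[
\varphi_R=\D\big((\chi(x/2R)-\chi(x/R))\Sigma\big)=R^{-n-1}\varphi_1(x/R).
\]
This field is solenoidal and supported in $\{R\leq|x|\leq3R\}$. It equals $\nabla\Psi$ on $\{3R/2\leq|x|\leq2R\}$. Since $\Sigma$ has mean zero on spheres, $\varphi_1$ is orthogonal to all linear fields.

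\begin{lem}\label{W}
There is a solenoidal $W\in C_c^\infty(\{3/2<|x|<2\})$ such that for all traceless matrices $A$
\[
\int(W+Ax)\otimes(W+Ax):\nabla\varphi_1\dd x=1 .
\]
\end{lem}

\begin{proof}
The matrix $\nabla^2\Psi$ is traceless and not identically zero on the annulus. So there are a unit vector $e$ and a ball in the annulus on which $e\cdot\nabla^2\Psi\,e>0$. Take a unit vector $e'\perp e$ and $\phi=\lambda^{-1}\zeta\sin(\lambda e'\cdot x)$, where $\zeta\neq0$ is a bump function in this ball. For large $\lambda$, the solenoidal field $W=e\,\partial_{e'}\phi-e'\partial_e\phi$ satisfies $\int W\otimes W:\nabla^2\Psi>0$.

This quadratic form is positive definite on the span of $n^2+1$ such fields with disjoint supports. Hence the span contains a field $W$ with $\int W\otimes W:\nabla^2\Psi=1$ and $\int W\otimes Ax:\nabla^2\Psi=0$ for all $A$. Finally, $\int Ax\otimes Ax:\nabla\varphi_1=-\int\varphi_1\cdot A^2x=0$.
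\end{proof}

We define
\[
u_0(x)=\sum_{R\geq1}h(R)W(x/R).
\]
Then $|u_0|\leq Ch(|x|)$ and $|\nabla u_0|\leq Ca(|x|)$, so $u_0\in L^h_\sigma(\Omega)$ and $\nabla u_0$ is bounded. Assume that $u$ is a weak solution with $[u(t)]_h\leq L$ for a.e.\ $t\in(0,T)$. We shall deduce \eqref{adm}. Constants may now depend on $L$ and $T$. For a.e.\ $t$ we have $|u|\leq Ch(|x|)$ and
\begin{equation}\label{wk}
\int(u(t)-u_0)\cdot\varphi\dd x=\int_0^t\!\!\int\big(u\cdot\Delta\varphi+u\otimes u:\nabla\varphi\big)\dd x\dd s\qquad\text{for all }\varphi\in C^\infty_{c,\sigma}(\Omega).
\end{equation}
We consider only such times. The quantity $I_R(t)=\int u\otimes u:\nabla\varphi_R\dd x$ satisfies $|I_R|\leq Ca(R)^2$.

\begin{prop}\label{good}
There are a dyadic $N\geq2$ and $t_0\in(0,T)$ such that $I_R(t)\geq a(R)^2/2$ whenever $t\leq t_0$, $R\geq N$ and $a(R/N)\leq2a(R)$.
\end{prop}

\begin{proof}
Otherwise there are $N_j\to\infty$, $t_j\to0$ and $R_j\geq N_j$ with $a(R_j/N_j)\leq2a(R_j)$ and $I_{R_j}(t_j)<a(R_j)^2/2$. Put
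\[
v_j(x)=u(R_jx,t_j)/h(R_j),\qquad v_j^0(x)=u_0(R_jx)/h(R_j).
\]
Since $h$ is non-decreasing and $a$ is non-increasing, $h(R_js)/h(R_j)\leq2\max\{s,1/N_j\}$ for all $s>0$. The increments of $v_j$ and $v_j^0$ of length $s$ are therefore at most $C\max\{s,1/N_j\}$, and both fields vanish on $K/R_j$. Along a subsequence they converge in $L^\infty_{\rm loc}$ to globally Lipschitz solenoidal fields $v$ and $v^0$ which vanish at the origin.

For solenoidal $\varphi\in C_c^\infty(\R\setminus\{0\})$, we use $\varphi(\cdot/R_j)$ in \eqref{wk} and get $\int(v_j-v_j^0)\cdot\varphi=O(t_j)$. So $v-v^0$ is curl-free away from the origin, and hence everywhere, as it is Lipschitz. Being harmonic and Lipschitz, it equals $Ax$ for a traceless matrix $A$. On the support of $\varphi_1$ we have $v_j^0=W$. Lemma \ref{W} now gives
\[
I_{R_j}(t_j)/a(R_j)^2=\int v_j\otimes v_j:\nabla\varphi_1\dd x\to1,
\]
a contradiction.
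\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $1\leq R_1\leq R_2$ be dyadic. Then $\varphi=\sum_{R_1\leq R\leq R_2}\varphi_R$ equals $\zeta\nabla\Psi+\Sigma\nabla\zeta$ with $\zeta=\chi(x/2R_2)-\chi(x/R_1)$. Since $u$ is solenoidal,
\[
\Big|\int u\cdot\varphi\dd x\Big|=\Big|\int u\cdot(\Sigma\nabla\zeta-\Psi\nabla\zeta)\dd x\Big|\leq C\big(a(R_1)+a(R_2)\big)\leq Ca(R_1),
\]
and the same holds for $u_0$. Also $|\int u\cdot\Delta\varphi|\leq C\sum_{R\geq R_1}a(R)R^{-2}\leq Ca(R_1)$. Thus \eqref{wk} gives
\begin{equation}\label{sumI}
\int_0^{t_0}\sum_{R_1\leq R\leq R_2}I_R(s)\dd s\leq Ca(R_1).
\end{equation}

Call $R\geq R_1$ \emph{bad} if $R<NR_1$ or $a(R/N)>2a(R)$. In the second case $a(R)^2\leq a(R/N)^2-a(R)^2$. These differences telescope, so the sum of $a(R)^2$ over all bad $R$ is at most $2a(R_1)^2\log_2N$. Proposition \ref{good} applies to the remaining $R$. By \eqref{sumI},
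\[
\frac{t_0}{2}\sum_{R_1\leq R\leq R_2}a(R)^2\leq Ca(R_1)+Ca(R_1)^2\log_2N\leq C'a(R_1),
\]
where $C'$ is independent of $R_1$ and $R_2$. Letting $R_2\to\infty$, we obtain \eqref{adm}.
\end{proof}

\appendix

\section{A reflection estimate for the Neumann problem}

Let $\nu$ be the unit normal on $\partial\Omega$ pointing into $\Omega$, and let $\beta=\alpha/2$. In general, bounded Neumann data do not give a bounded gradient. They do when they come from a Lipschitz harmonic function on the other side of the boundary.

\begin{lem}\label{refl}
Let $\Pi=\nabla p\in C^\beta(K)$, where $p$ is harmonic in the interior of $K$. Let $\phi$ be the decaying harmonic function in $\Omega$ with $\partial_\nu\phi=\Pi\cdot\nu$. Set $\cR\Pi=\Pi$ on $K$ and $\cR\Pi=\nabla\phi$ in $\Omega$. Then $\cR\Pi$ is solenoidal and
\[
|\cR\Pi|\leq C\jx^{-n}\|\Pi\|_{L^\infty(K)} .
\]
\end{lem}

\begin{proof}
We use the following classical facts for $C^{1,\alpha}$-boundaries (see \cite{Mi}, \cite{DLM}).

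(a) For $\mu\in C^\beta(\partial\Omega)$, the single layer potential $\mathcal S\mu=\int_{\partial\Omega}E(\cdot-y)\mu(y)\dd\sigma(y)$ is continuous, and is $C^1$ up to the boundary from both sides. Its normal derivative is $\mathcal K\mu+\mu/2$ from $K$ and $\mathcal K\mu-\mu/2$ from $\Omega$, where $\mathcal K$ is the integral operator with kernel $\nu(x)\cdot\nabla E(x-y)$.

(b) The operator $\mathcal K$ is bounded from $L^\infty(\partial\Omega)$ to $C^\beta(\partial\Omega)$.

(c) For data $f\in C^\beta(\partial\Omega)$ with mean zero on each component of $\partial\Omega$, the interior and exterior Neumann problems have solutions which are $C^1$ up to the boundary, with gradients bounded by $C\|f\|_{C^\beta}$. The interior solution is unique up to a constant on each component. The exterior solution is unique among decaying functions.

Normalize $\|\Pi\|_{L^\infty(K)}=1$. The function $\mu=\Pi\cdot\nu$ has mean zero on each component of $\partial\Omega$, and $|\mu|\leq1$. By (a), $2\mathcal S\mu-p$ is harmonic inside $K$ with normal derivative $2\mathcal K\mu$. In particular, $\mathcal K\mu$ has mean zero on each component. By (b) and (c), $|\nabla\mathcal S\mu|\leq C$ in $K$.

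Across $\partial\Omega$, the tangential derivatives of $\mathcal S\mu$ do not jump, and the normal derivative jumps by $-\mu$. So $|\nabla\mathcal S\mu|\leq C$ on $\partial\Omega$ from the side of $\Omega$, and by the maximum principle the same bound holds in $\Omega$. The function $\phi+2\mathcal S\mu$ decays, is harmonic in $\Omega$, and has normal derivative $2\mathcal K\mu$. Its gradient is bounded by $C$, again by (b) and (c). Hence $|\nabla\phi|\leq C$.

Since the total flux of $\nabla\phi$ is zero, the expansion in spherical harmonics improves this to $|\nabla\phi|\leq C\jx^{-n}$. Finally, $\cR\Pi$ is solenoidal because its normal component does not jump.
\end{proof}

\end{document}
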